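\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dB}{\,d\overleftarrow{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title{Mean-field BDSDEs and classical solutions of nonlocal backward SPDEs in the whole parabolic range}
\author{Claude}
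\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the value function $V(t,x,\mu)$ of a mean-field backward doubly stochastic differential equation (BDSDE). Buckdahn, Li and Xing showed that $V$ is the unique classical solution of a nonlocal backward SPDE when the coefficient $g$ of the backward integral is affine in $z$, and its Lipschitz constants in $z$ and in the law of $Z$ are very small. We remove these restrictions. Apart from smoothness of the coefficients, we need only the parabolicity condition $\sup|\partial_zg|<1$. The function $g$ may be nonlinear in $z$, its dependence on the law of $Z$ may be of any size, and the forward diffusion may degenerate. The value function and its derivatives have moments of every order. The condition is optimal: for $\sup|\partial_zg|=1$ a classical solution need not exist. The main tool is an oscillation estimate of De Giorgi--Nash type for linear BDSDEs with a measurable coefficient, which we derive from hypercontractivity and reverse hypercontractivity.
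\end{abstract}

\section{Introduction}

Pardoux and Peng \cite{PP} introduced backward doubly stochastic differential equations (BDSDEs) in order to represent the solutions of
\begin{equation}\label{pp}
u(t,x)=\Phi(x)+\int_t^T\big(\mathcal Au+f(x,u,\nabla u\,\sigma)\big)ds+\int_t^Tg(x,u,\nabla u\,\sigma)\dB_s,
\end{equation}
where $\mathcal A$ generates a diffusion with coefficients $b,\sigma$. The BDSDE is well posed when $|\partial_zg|^2\le\alpha<1$, which is the stochastic parabolicity condition for \eqref{pp}. Sobolev solutions were studied later, for instance by Bally and Matoussi \cite{BM} and by Hu, Wen and Xiong \cite{HWX}.

In the mean-field setting, Buckdahn, Li, Peng and Rainer \cite{BLPR} used Lions' derivative with respect to the measure to associate a nonlocal PDE with a McKean--Vlasov SDE. Nonlinear versions are due to Chassagneux, Crisan and Delarue \cite{CCD} and to Li \cite{Li}, and general mean-field BDSDEs were solved by Li and Xing \cite{LX}. Buckdahn, Li and Xing \cite{BLX} then connected mean-field BDSDEs with the backward SPDE
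\begin{equation}\label{spde}
U(t,x,\mu)=\Phi(x,\mu)+\int_t^T(\cL U+f_U)(s,x,\mu)\,ds+\int_t^Tg_U(s,x,\mu)\dB_s
\end{equation}
on $[0,T]\times\R^d\times\cP_2(\R^d)$. Here
\begin{align*}
\cL U(s,x,\mu)={}&\partial_xU\,b(x,\mu)+\tfrac12\mathrm{tr}\big(\sigma\sigma^*(x,\mu)\,\partial_x^2U\big)\\
&+\int\Big[\partial_\mu U(s,x,\mu,v)\,b(v,\mu)+\tfrac12\mathrm{tr}\big(\sigma\sigma^*(v,\mu)\,\partial_v\partial_\mu U(s,x,\mu,v)\big)\Big]\mu(dv),
\end{align*}
and, with $\xi$ of law $\mu$ and independent of $B$,
\[
\psi_U(s,x,\mu)=\big(x,\,U,\,\partial_xU\,\sigma(x,\mu)\big),\qquad
f_U(s,x,\mu)=f\big(\psi_U(s,x,\mu),P_{\psi_U(s,\xi,\mu)}\big).
\]
The field $g_U$ is defined in the same way. The additional coefficient $h(\cdot)$ of \cite{BLX} is included in our $g$.

The main theorem of \cite{BLX}, Theorem 9.1, states that the value function of the BDSDE is the unique classical solution of \eqref{spde}. To our knowledge it is the strongest result available for this equation. Besides smoothness, it assumes the following.
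\begin{itemize}
\item[(a)] The function $g$ is affine in $z$, with a slope that depends only on the law of the forward process.
\item[(b)] The squared Lipschitz constants $\alpha_1$ of $g$ in $z$ and $\alpha_2$ of $g$ in the law of $Z$ satisfy a smallness condition, (H4.2) in that paper, which forces $\alpha_1+\alpha_2<10^{-16}$. Only the part $h$, which depends on the law alone, is exempt.
\end{itemize}
The reason for (a) is given in \cite[Remark 8.1]{BLX}. Two differentiations of the BDSDE produce the integral $\int\partial_z^2g\,(\partial_xZ)^2\dB$, whereas the usual estimates control only $\int|\partial_xZ|^2ds$. This obstacle is already present for \eqref{pp}. As \cite{BLX} points out, the second order differentiability is stated in \cite{PP} without proof.

We prove in Theorem \ref{main} that the conclusion of \cite{BLX} holds for nonlinear $g$, for every $\alpha_1<1$, and with no condition on $\alpha_2$. We also obtain moments of all orders and, for each $\mu$, a version that is almost surely $C^2$ in $x$. Proposition \ref{sharp} shows that the theorem fails at $\alpha_1=1$. Thus the range of the Lipschitz constants is determined completely.

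The proof has three parts. The gradient of the solution satisfies a linear equation whose noise coefficient $\partial_zg$ is, a priori, only bounded and measurable. For such an equation driven by a Brownian forward process, we first prove that for \emph{every} $K$ there is a $p$ for which the $p$-th moment of an increment over time $s$ is $O(s^K)$. Next, comparison with this model shows that $Z$ is H\"older continuous in $x$ with an exponent $\gamma(p)$ in $L^p$ such that $p\gamma(p)\to\infty$. An estimate of third differences doubles $\gamma$ at the price of halving $p$, and so $Z$ is Lipschitz in $x$, uniformly in time. Finally, this bound shows that a perturbation of the laws affects $Z_s$ only through an integral over $[s,T]$. This is why $\alpha_2$ plays no role.

The first part is related to the regularity theory of SPDEs with gradient noise. For measurable coefficients, Dareiotis and Gerencs\'er \cite{DG} proved a weak Harnack inequality and almost sure continuity at each fixed point. Agresti, Sauerbrey and Veraar \cite{ASV} obtained H\"older continuity for smooth noise coefficients, and list rough noise as an open problem. Our estimate permits rough noise, but it uses a constant second order part and so does not settle their problem in general. It follows De Giorgi's scheme of reducing the oscillation, and the martingale argument behind it is in the spirit of Neveu's proof \cite{Nev} of hypercontractivity. From \cite{BLPR,BLX} we take the splitting of the equations, the form of the equation for the measure derivative, and the idea of testing $V$ against a random variable before applying It\^o's formula.

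Section 2 contains the notation and the assumption. Section 3 proves the oscillation estimate, and Section 4 treats second order derivatives when the laws are frozen. Section 5 solves the mean-field BDSDE, and Section 6 differentiates it with respect to the measure. The main theorem and its optimality are in Section 7. The Appendix proves two auxiliary lemmas.

\section{Preliminaries}

Let $W$ and $B$ be independent Brownian motions on $[0,T]$ with values in $\R^d$ and $\R^l$. Let $\mathcal F^0$ be a $\sigma$-field independent of them, which contains the null sets and carries random vectors of every law. Put
\[
\cG_s=\mathcal F^0\vee\sigma(W_r,\ r\le s),\qquad \cB_s=\sigma(B_r-B_s,\ r\ge s).
\]
A process is \emph{adapted} if its value at time $s$ is $\cG_s\vee\cB_s$-measurable. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and for adapted processes on a given interval,
\[
\|Y\|_{\cS^p}=\big\|\sup_s|Y_s|\big\|_p,\qquad \|Z\|_{\cH^p}=\Big\|\Big(\int|Z_s|^2ds\Big)^{1/2}\Big\|_p,\qquad \cE^p=\cS^p\times\cS^p\times\cH^p .
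\]
Elements of $\cS^p$ have continuous paths. Unless stated otherwise, $p\ge2$. A hat marks an independent copy, and $\widehat E$ integrates over that copy only.

The space $\cP_2$ carries the Wasserstein distance $W_2$. A function $F$ on $\cP_2$, with values in $\R^k$ or in $L^p(\Omega)$, has derivative $\partial_\mu F$ if its lift $\xi\mapsto F(P_\xi)$ has the Fr\'echet derivative $\eta\mapsto\widehat E[\partial_\mu F(P_\xi,\widehat\xi)\widehat\eta]$ on $L^2$.

Let $m=2d+1$. For $\pi=(x,y,z)\in\R^m$ put $\wt\pi=1+|y|+|z|$. The coefficients $f$ and $g$ map $\R^m\times\cP_2(\R^m)$ to $\R$ and $\R^l$. The coefficients $b,\sigma,\Phi$ map $\R^d\times\cP_2(\R^d)$ to $\R^d,\R^{d\times d},\R$. We regard these three as functions of $(\pi,\lambda)\in\R^m\times\cP_2(\R^m)$ that depend only on $x$ and on the first marginal of $\lambda$. The letter $\varphi$ stands for any of the five coefficients, and $\nabla\varphi$ is its derivative in $\pi$.

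\medskip\noindent\textbf{Assumption (H2.1)} There are $L<\infty$ and $\alpha\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $|\varphi(x,0,0,\lambda)|+|\nabla\varphi|+|\nabla^2\varphi|\le L$, and $\nabla^2\varphi$ is $L$-Lipschitz in $\pi$.
\item[(ii)] $\partial_\mu\varphi(\pi,\lambda,v)$ and $\partial_v\partial_\mu\varphi(\pi,\lambda,v)$ exist and are bounded by $L\wt\pi$. Each $\chi\in\{\nabla\varphi,\nabla^2\varphi,\partial_\mu\varphi,\partial_v\partial_\mu\varphi\}$ satisfies
\[
|\chi(\pi,\lambda,v)-\chi(\pi',\lambda',v')|\le L(\wt\pi+\wt{\pi'})\big(|\pi-\pi'|+W_2(\lambda,\lambda')+|v-v'|\big).
\]
\item[(iii)] $|\partial_zg\,\zeta|^2\le\alpha|\zeta|^2$ for all $\zeta\in\R^d$.
\end{itemize}
Conditions (i) and (ii) are the smoothness conditions of \cite{BLX}. The weight $\wt\pi$ is there to admit their affine coefficient, so that (H2.1) follows from the hypotheses of \cite[Theorem 9.1]{BLX}. Constants $C$ depend only on $L,\alpha,T,d,l$ and on the exponents under discussion.

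Varying first the law and then the point gives the following Taylor estimate. If $\delta=|\pi'-\pi|$ and $e=\|\vartheta'-\vartheta\|_2$, then
\begin{multline}\label{taylor}
\Big|\varphi(\pi',P_{\vartheta'})-\varphi(\pi,P_\vartheta)-\nabla\varphi(\pi,P_\vartheta)(\pi'-\pi)-\widehat E\big[\partial_\mu\varphi(\pi,P_\vartheta,\widehat\vartheta)(\widehat\vartheta'-\widehat\vartheta)\big]\Big|\\
\le C\wt\pi\big(\delta^2+\delta e+e^2\wedge e\big).
\end{multline}

We use two results of \cite[Theorem 1.1, Lemma 1.3]{PP}. First, a BDSDE with square integrable data and Lipschitz coefficients has a unique solution in $\cS^2\times\cH^2$, provided the Lipschitz constant of $g$ in $z$ is less than one. Second, if
\begin{equation}\label{gen}
Y_s=Y_\tau+\int_s^\tau a_r\,dr+\int_s^\tau c_r\dB_r-\int_s^\tau Z_r\,dW_r
\end{equation}
and $\phi\in C^2(\R)$, then
\begin{equation}\label{ito}
\phi(Y_s)=\phi(Y_\tau)+\int_s^\tau\Big(\phi'(Y)a+\tfrac12\phi''(Y)(|c|^2-|Z|^2)\Big)dr+\int_s^\tau\phi'(Y)c\dB-\int_s^\tau\phi'(Y)Z\,dW.
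\end{equation}

Since $Y$ is scalar, higher moments require no smallness of $\alpha$; compare \cite[Theorem 1.4]{PP}. The following lemma is proved in Appendix A.1.

\begin{lemma}\label{Lp}
Let $(Y,Z)\in\cS^2\times\cH^2$ satisfy \eqref{gen} on $[t,\tau]$, where $|a|\le F+L(|Y|+|Z|)$ and $|c|\le G+L|Y|+\sqrt\alpha|Z|$ with $F,G\ge0$. For every $p\ge2$,
\[
\|Y\|_{\cS^p}+\|Z\|_{\cH^p}\le C\Big(\|Y_\tau\|_p+\Big\|\int_t^\tau F_r\,dr\Big\|_p+\|G\|_{\cH^p}\Big).
\]
\end{lemma}

Write $\Delta_hF(x)=F(x+h)-F(x)$.

\begin{lemma}\label{zyg}
Let $F$ be a $C^1$ map from $\R^d$ to a Banach space. Suppose that $\|F\|+\|\nabla F\|\le M$ and that $\|\Delta_h^3F\|\le M|h|^{1+a}$ for $|h|\le1$. If $a\in(0,2)\setminus\{1\}$, then $\nabla F$ is H\"older continuous of order $a\wedge1$. If $a=2$, then $\nabla^2F$ exists and is bounded and Lipschitz. The constants depend only on $M,a,d$.
\end{lemma}

\begin{proof}
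For real $F$, the first assertion is the classical description of H\"older spaces by differences \cite[Sections 2.5.7, 2.5.12]{Tr}. Apply it to $\ell\circ F$ for all functionals $\ell$ of norm one. If $a=2$, the mollifications of $F$ have third derivatives bounded by $CM$, by polarization. They converge uniformly to $F$, and hence in $C^2_b$ by interpolation.
\end{proof}

\section{Linear BDSDEs with a measurable coefficient}

Let $\beta$ be an adapted process with values in $\R^{l\times d}$ and operator norm at most $\sqrt\alpha$. Consider
\begin{equation}\label{lin}
Y_s=\xi+\int_s^\tau\beta_rZ_r\dB_r-\int_s^\tau Z_r\,dW_r,\qquad 0\le s\le\tau .
\end{equation}
We call a random variable \emph{Markovian at time $s$} if it is $\sigma(W_s)\vee\cB_s$-measurable.

\begin{theorem}\label{osc}
For every $K>0$ there is $p_0=p_0(K,\alpha)$ with the following property. If $(Y,Z)\in\cS^2\times\cH^2$ solves \eqref{lin} and $Y_s$ is Markovian at time $s$ for every $s$, then
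\[
E|Y_s-Y_0|^p\le2^{p+K}(s/\tau)^K\,E|\xi|^p,\qquad p\ge p_0,\quad 0\le s\le\tau .
\]
\end{theorem}

Write $E'$ and $P'$ for expectation and probability given $\cB_\tau$. By \eqref{ito} and monotone approximation,
\begin{equation}\label{convex}
E'\phi(Y_s)\le E'\phi(\xi)\qquad\text{for every convex }\phi\ge0 .
\end{equation}
In particular $Y$ stays in any closed interval that contains $\xi$. Put $S\xi=Y_{\tau/2}$. The operator $S$ is linear, positive, and a contraction of $L^p$. It fixes $\cB_\tau$-measurable variables and commutes with multiplication by them. Set
\[
\kappa=\frac{1-\alpha}4,\qquad\theta=\frac{1-\alpha}{3+\alpha}.
\]

We recall the inequalities of Nelson \cite{Nel} and Borell \cite{Bor}. Let $N_1,N_2$ be jointly Gaussian standard vectors with $E[N_1N_2^*]=rI$. Let $F\ge0$ and $j-1=r^2(k-1)$. Then
\[
\big\|E[F(N_2)|N_1]\big\|_k\le\|F(N_2)\|_j\quad\text{if }k>1,
\]
and the reverse inequality holds if $k<1$.

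\begin{lemma}\label{hyper}
Let $\xi\in L^2$ be Markovian at time $\tau$. Then
\begin{align}
E'|S\xi|^{(1+\kappa)p}&\le(E'|\xi|^p)^{1+\kappa}&&\text{for }p\ge2,\label{hc}\\
E'(S\xi)^{-\theta}&\le(E'\xi^\theta)^{-1}&&\text{if }\xi\ge0.\label{rhc}
\end{align}
\end{lemma}

\begin{proof}
By positivity and Fatou's lemma we may assume that $\xi$, and hence $Y$, takes values in a compact subset of $(0,\infty)$. Let $q=(1+\kappa)p$ in the first case and $q=-\theta$ in the second. Put
\[
a=1+\alpha(q-1),\qquad k=q/a .
\]
In the first case $1<a<q$. In the second, $a=3\theta\in(0,1)$ and $k=-1/3$.

Let $t=\tau/2$ and $\mathcal D=\cG_t\vee\cB_0$. For $s\in[t,\tau]$ define
\begin{align*}
N_s&=E[Y_s^a|\mathcal D],&G_s&=E[Y_s^{a-1}\beta_sZ_s|\mathcal D],\\
D_s&=E[Y_s^{a-2}|Z_s|^2|\mathcal D],&\widetilde D_s&=E[Y_s^{a-2}|\beta_sZ_s|^2|\mathcal D].
\end{align*}
These variables are $\cG_t\vee\cB_s$-measurable. They satisfy $\widetilde D\le\alpha D$ and, by the Cauchy--Schwarz inequality, $|G|^2\le N\widetilde D$. Conditioning \eqref{ito} on $\mathcal D$ removes the forward integral and gives
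\[
N_s=N_\tau-\frac{a(a-1)}2\int_s^\tau(D-\widetilde D)\,dr+a\int_s^\tau G\dB .
\]
By It\^o's formula in reversed time, $N_t^k-N_\tau^k$ is a backward martingale increment plus
\[
\int_t^\tau\frac q2N^{k-1}\Big[(1-a)(D-\widetilde D)+(q-a)\frac{|G|^2}N\Big]dr .
\]
In the first case the bracket is at most $(1-a)D+(q-1)\widetilde D\le0$. In the second it is at least $(1-a)D+(q-1)\widetilde D\ge0$, and $q<0$. So the integral is nonpositive in both cases. Since $N_t^k=(S\xi)^q$ and $\xi$ is Markovian,
\[
E'(S\xi)^q\le E'\Big[\big(E[\xi^a\,|\,\sigma(W_t)\vee\cB_\tau]\big)^k\Big]\le(E'\xi^{aj})^{k/j},\qquad j=\frac{1+k}2 .
\]
The last step is Nelson's or Borell's inequality with $r^2=t/\tau=1/2$. In the first case $aj=1+\frac{1+\alpha}2(q-1)\le p$, because $p\ge2$. In the second, $aj=\theta$ and $k/j=-1$.
\end{proof}

\begin{lemma}\label{step}
For every $\eps>0$ there is $p_0=p_0(\eps,\alpha)$ such that the following holds for $p\ge p_0$. If $\xi\in L^p$ is Markovian at time $\tau$, there is a $\cB_\tau$-measurable $c$ with $E|S\xi-c|^p\le\eps E|\xi|^p$.
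\end{lemma}

\begin{proof}
After multiplication by a $\cB_\tau$-measurable factor, we may assume that $E'|\xi|^p\le1$ and $P'(\xi\le0)\ge1/2$. It then suffices to find a constant $c$ with $E'|\Upsilon-c|^p\le\eps$, where $\Upsilon=S\xi$.

\emph{Step 1.} We show that $\Upsilon$ is rarely close to $1$. We have
\[
1-\Upsilon=S(1-\xi)^+-S(\xi-1)^+ .
\]
Let $\delta=p^{-1/2}$. Since $E'((1-\xi)^+)^\theta\ge1/2$, inequality \eqref{rhc} gives $P'(S(1-\xi)^+<2\delta)\le2(2\delta)^\theta$. Since $(\xi-1)^+\le\frac2p|\xi|^{p/2}$, inequality \eqref{convex} gives $P'(S(\xi-1)^+>\delta)\le4/p$. Hence
\begin{equation}\label{harnack}
P'(\Upsilon>1-p^{-1/2})\le\eta_p:=2(2p^{-1/2})^\theta+4/p .
\end{equation}

\emph{Step 2.} Fix $A\ge1$, let $p\ge9A^2$, and take $c=-2A/p$. By \eqref{hc}, $E'|\Upsilon|^{(1+\kappa)p}\le1$. We split $E'|\Upsilon-c|^p$ into three parts.
\begin{itemize}
\item If $-1-A/p\le\Upsilon\le1-3A/p$, then $|\Upsilon-c|\le1-A/p$. This part is at most $e^{-A}$.
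\item If $\Upsilon<-1-A/p$, then $|\Upsilon-c|\le|\Upsilon|$. This part is at most $(1+A/p)^{-\kappa p}\le e^{-\kappa A/2}$.
\item If $\Upsilon>1-3A/p$, then $\Upsilon>1-p^{-1/2}\ge1/2$, so $|\Upsilon-c|^p\le e^{4A}\Upsilon^p$. By H\"older's inequality and \eqref{harnack}, this part is at most $e^{4A}\eta_p^{\kappa/(1+\kappa)}$.
\end{itemize}
The sum is at most $\eps$ if we choose first $A$ and then $p_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
Take $\eps=2^{-K}$, $\tau_k=2^{-k}\tau$ and $c_0=0$. If $c_k$ is $\cB_{\tau_k}$-measurable, then $Y-c_k$ solves the same linear equation on $[0,\tau_k]$, and its terminal value is Markovian. By Lemma \ref{step} and induction, there are $\cB_{\tau_k}$-measurable $c_k$ with $E|Y_{\tau_k}-c_k|^p\le2^{-Kk}E|\xi|^p$. By \eqref{convex} the same bound holds for $Y_s-c_k$ whenever $s\le\tau_k$. For $\tau_{k+1}<s\le\tau_k$, apply it at the times $s$ and $0$.
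\end{proof}

\section{Second order derivatives for frozen laws}

In this section the coefficients do not depend on a measure, but they may depend measurably on time. We call them \emph{admissible} if (H2.1)(i) and (iii) hold at each time and $|\sigma(s,x)-\sigma(r,x)|\le L|s-r|^{1/2}$. Let $\Pi^{t,x}=(X,Y,Z)$ solve
\begin{equation}\label{frozen}
\begin{split}
X_s&=x+\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dW_r,\\
Y_s&=\Phi(X_T)+\int_s^Tf(r,\Pi_r)\,dr+\int_s^Tg(r,\Pi_r)\dB_r-\int_s^TZ_r\,dW_r,
\end{split}
\end{equation}
and put $u(t,x)=Y_t^{t,x}$. The process $\Pi^{t,x}$ is independent of $\cG_t$, so a $\cG_t$-measurable variable may be substituted for $x$. We omit $t$ when it is fixed, and $\nabla\Pi$ denotes the derivative in $x$. All bounds are uniform in $(t,x)$.

The first order theory is that of \cite[Section 2]{PP}. We need it for slightly more general data, and we prove it in Appendix A.2.

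\begin{lemma}\label{first}
For every $p$, the map $x\mapsto(X-x,Y,Z)\in\cE^p$ is $C^1$ and is bounded together with its derivative. The derivative solves the linearized system. Moreover $Y_s=u(s,X_s)$, and $Z$ has the continuous version
\begin{equation}\label{rep}
Z_s=\nabla u(s,X_s)\sigma(s,X_s)=\nabla Y_s(\nabla X_s)^{-1}\sigma(s,X_s).
\end{equation}
In particular $Z$ is bounded in $\cS^p$.

The same holds with a horizon $\tau\le T$ and with $f,g,\Phi$ depending also on $\cB_\tau$. In that case we replace the conditions on $(f,g)(s,x,0,0)$ and on $\Phi$ by the following, for every $p$: $\sup_{s,x}|(f,g)(s,x,0,0)|\in L^p$, and $\Phi\in C_b^1(\R^d;L^p)$.
\end{lemma}

A \emph{source} is a family $A=(A^\varphi)_\varphi$ of adapted processes, except that $A^\Phi$ is a random variable; $A^b,A^\sigma,A^\Phi$ are $\cG_T$-measurable. Put $\|A\|_p=\|A^\Phi\|_p+\sum_{\varphi\ne\Phi}\|A^\varphi\|_{\cH^p}$. Let $\cR^xA=\Gamma=(\Gamma^1,\Gamma^2,\Gamma^3)$ solve
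\begin{align*}
\Gamma^1_s&=\int_t^s(\nabla b\,\Gamma+A^b)\,dr+\int_t^s(\nabla\sigma\,\Gamma+A^\sigma)\,dW,\\
\Gamma^2_s&=\nabla\Phi\,\Gamma_T+A^\Phi+\int_s^T(\nabla f\,\Gamma+A^f)\,dr+\int_s^T(\nabla g\,\Gamma+A^g)\dB-\int_s^T\Gamma^3dW,
\end{align*}
where the gradients are evaluated along $\Pi^x$. Gronwall's lemma and Lemma \ref{Lp} give
\begin{equation}\label{R}
\|\cR^xA\|_{\cE^p}\le C\|A\|_p .
\end{equation}

For $\gamma\in(0,1]$, we say that $\mathbf H(p,\gamma)$ holds if $\|Z^{x}-Z^{x'}\|_{\cS^p}\le C|x-x'|^\gamma$ whenever $|x-x'|\le1$.

\begin{proposition}\label{holder}
For every $K>8$, $\mathbf H(p,K/(8p))$ holds for all sufficiently large $p$.
\end{proposition}

\begin{proof}
Let $p\ge p_0(K,\alpha)\vee K$ and $\gamma=K/(4p)\le1/4$.

\emph{Step 1.} We show that for $0<h\le1\wedge(T-t)$ there is a random vector $c$ with
\begin{equation}\label{camp}
\|Z^{t,x}-c\|_{\cH^p(t,t+h)}\le Ch^{1/2+\gamma}.
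\end{equation}
Put $\tau=(t+h^{3/4})\wedge T$ and $\sigma_0=\sigma(t,x)$. On $[t,\tau]$ consider the model system with forward process $w+W_s-W_t$ and data
\[
\bar f=0,\qquad\bar g(s,z)=g(s,x,u(\tau,x),z),\qquad\bar\Phi(w)=u(\tau,x+\sigma_0w).
\]
The second part of Lemma \ref{first} applies to it. Let $(\bar Y,\bar Z)$ be its solution for $w=0$.

We have $\|X_\tau-x-\sigma_0(W_\tau-W_t)\|_p\le C(\tau-t)$. The map $u(\tau,\cdot)$ is Lipschitz in $L^p$ and independent of $W$, so $\|Y_\tau-\bar Y_\tau\|_p\le C(\tau-t)$. Since $Y$ and $Z$ are bounded in $\cS^p$, we also have
\[
\|f(s,\Pi_s)\|_p\le C,\qquad\|X_s-x\|_p+\|Y_s-u(\tau,x)\|_p\le C(\tau-t)^{1/2}
\]
for $s\in[t,\tau]$. Apply Lemma \ref{Lp} to $(Y-\bar Y,Z-\bar Z)$ with $F=|f(s,\Pi_s)|$ and $G=L(|X_s-x|+|Y_s-u(\tau,x)|)$. This gives
\begin{equation}\label{model}
\|Z-\bar Z\|_{\cH^p(t,\tau)}\le C(\tau-t)\le Ch^{3/4}.
\end{equation}

By \eqref{rep}, $\bar Z_s=\nabla_w\bar Y_s=\nabla\bar u(s,W_s-W_t)$, where $\bar u$ is the value function of the model. Thus each component of $\bar Z$ solves \eqref{lin}, with time origin $t$ and $\beta_s=\partial_z\bar g(s,\bar Z_s)$. It is Markovian, and its terminal value is bounded in $L^p$.

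If $\tau=t+h^{3/4}$, Theorem \ref{osc} gives $\|\bar Z_s-\bar Z_t\|_p\le C(h^{1/4})^{K/p}=Ch^\gamma$ for $s\in[t,t+h]$, and we take $c=\bar Z_t$. Otherwise $\tau=T$, and we take $c=\nabla\Phi(x)\sigma_0$. Then \eqref{convex} and the smoothness of $\Phi$ give $\|\bar Z_s-c\|_p\le\|\bar Z_T-c\|_p\le Ch^{3/8}$. In both cases \eqref{camp} follows from \eqref{model}.

\emph{Step 2.} We use Campanato's argument. Let $Z_I$ be the average of $Z$ over an interval $I\subset[t,T]$ of length at most one. By the flow property, \eqref{camp} applies on every such interval. Hence $\|Z_{I'}-Z_I\|_p\le C|I|^\gamma$ when $I'$ is a half of $I$. Summing over nested halves that shrink to $s\in I$ gives $\|Z_s-Z_I\|_p\le C|I|^\gamma$. Therefore
\[
\|Z_s-Z_r\|_p\le C|s-r|^\gamma .
\]
As $p\gamma>2$, Kolmogorov's criterion bounds the $L^p$ norm of the H\"older seminorm $[Z]_{\gamma/2}$ of the paths.

For a continuous function $\phi$ on $[t,T]$ and $0<h\le1$,
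\[
\sup|\phi|\le|\phi(T)|+h^{-1/2}\|\phi\|_{L^2(t,T)}+h^{\gamma/2}[\phi]_{\gamma/2}.
\]
Take $\phi=Z^x-Z^{x'}$ and $h=|x-x'|$. Both $\|\phi(T)\|_p$ and $\|\phi\|_{\cH^p}$ are at most $Ch$, so $\mathbf H(p,\gamma/2)$ follows.
\end{proof}

\begin{theorem}\label{second}
For admissible coefficients and every $p$,
\begin{equation}\label{Zlip}
\|\Pi^x-\Pi^{x'}\|_{\cS^p}\le C|x-x'|,\qquad\Big\|\operatorname*{ess\,sup}_s|\nabla\Pi^x_s|\Big\|_p\le C .
\end{equation}
The map $x\mapsto\Pi^x\in\cE^p$ has a bounded Lipschitz second derivative, and
\begin{equation}\label{D2}
\nabla^2\Pi^x=\cR^x\Big(\big(\nabla^2\varphi(\Pi^x)(\nabla\Pi^x,\nabla\Pi^x)\big)_\varphi\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} For $|h|\le1$, let $d_1$ and $d_2$ be the pointwise maxima of the moduli of the first and second differences of $\Pi^x,\Pi^{x+h},\Pi^{x+2h},\Pi^{x+3h}$. We have $\Pi^{x+jh}-\Pi^x=j\Delta_h\Pi+O(d_2)$, and the third difference of $j^2$ vanishes. Taylor's formula at $\Pi^x$ therefore gives
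\begin{equation}\label{diff}
\begin{split}
\Delta_h^2[\varphi(\Pi)]&=\nabla\varphi(\Pi^x)\Delta_h^2\Pi+\nabla^2\varphi(\Pi^x)(\Delta_h\Pi,\Delta_h\Pi)+O(d_1^3+d_1d_2),\\
\Delta_h^3[\varphi(\Pi)]&=\nabla\varphi(\Pi^x)\Delta_h^3\Pi+O(d_1^3+d_1d_2).
\end{split}
\end{equation}
A first order expansion gives also $\Delta_h^2[\varphi(\Pi)]=\nabla\varphi(\Pi^x)\Delta_h^2\Pi+O(d_1^2)$. For $b,\sigma,\Phi$ the remainders involve only $X$. In particular $\|\Delta_h^kX\|_{\cS^r}\le C|h|^k$ for $k\le3$ and all $r$.

Assume $\mathbf H(p,\gamma)$ with $p>4$. Then $\|d_1\|_{\cS^p}\le C|h|^\gamma$, while $\|d_1\|_{\cH^r}\le C|h|$ for every $r$. By H\"older's inequality and \eqref{R},
\[
\|d_1^2\|_{\cH^{p'}}+\|d_2\|_{\cH^{p'}}\le C|h|^{1+\gamma},\qquad2\le p'<p .
\]
A second use of H\"older's inequality and \eqref{R} yields
\begin{equation}\label{third}
\|d_1^3+d_1d_2\|_{\cH^q}+\|\Delta_h^3\Pi\|_{\cE^q}\le C|h|^{1+2\gamma},\qquad2\le q<p/2 .
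\end{equation}
If $\gamma<1$ and $\gamma\neq1/2$, Lemma \ref{zyg} shows that $x\mapsto\nabla Y^x\in\cS^q$ is H\"older continuous of order $2\gamma\wedge1$. The factor $(\nabla X)^{-1}\sigma(\cdot,X)$ in \eqref{rep} is bounded and Lipschitz in $x$ in every $\cS^r$. Hence
\begin{equation}\label{boot}
\mathbf H(p,\gamma)\ \Longrightarrow\ \mathbf H(q,2\gamma\wedge1)\quad\text{for }2\le q<p/2 .
\end{equation}

\emph{Step 2.} Fix $q\ge2$. Proposition \ref{holder} gives $\mathbf H(p,\gamma_0)$ with $p\gamma_0=8q$ and $\gamma_0\le1/8$. Choose $n$ so that $\gamma=\frac23\,2^{-n}$ lies in $(\gamma_0/2,\gamma_0]$. After $n+1$ applications of \eqref{boot} we obtain $\mathbf H(q',1)$ for every $2\le q'<2^{-n-1}p$. Since $2^{-n-1}p=\frac34p\gamma>3q$, we have $\mathbf H(q,1)$.

This is the first bound in \eqref{Zlip}. The second follows by Fatou's lemma, because a subsequence of difference quotients converges $ds\,dP$-a.e. Now \eqref{third} holds with $\gamma=1$ for every $q$, and Lemma \ref{zyg} gives the second derivative. Dividing the first line of \eqref{diff} by $|h|^2$ and letting $h\to0$ gives \eqref{D2}.
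\end{proof}

\begin{proposition}\label{stab}
Consider two admissible systems, the second marked by primes. Suppose that $\sum_{j=0}^2|\nabla^j(\varphi-\varphi')|$ is at most $k$ for $\varphi=b,\sigma,\Phi$, and at most $k_s\wt\pi$ at time $s$ for $\varphi=f,g$. Then
\begin{equation}\label{volterra}
\|\Pi^x-\Pi'^x\|_{\cS^p(s,T)}\le C\Big(k+\Big(\int_s^Tk_r^2\,dr\Big)^{1/2}\Big),\qquad t\le s\le T .
\end{equation}
If moreover $k_s\le k$, then with $\delta=|x-x'|+k$,
\begin{equation}\label{stab2}
\sum_{j=1}^2\|\nabla^j\Pi^x-\nabla^j\Pi'^{x'}\|_{\cE^p}\le C\delta,\qquad
\|(\cR^x-\cR'^{x'})A\|_{\cE^p}\le C\delta\|A\|_{2p}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varrho$ be the quantity in the outer parentheses in \eqref{volterra}. The differences of $X$, $\nabla X$ and $(\nabla X)^{-1}$ are $O(k)$ in every $\cS^p$. By Lemma \ref{Lp} on $[s,T]$, the difference of $(Y,Z)$ is $O(\varrho)$ in $\cS^p\times\cH^p$. The difference of $(\nabla Y,\nabla Z)$ solves a linear BDSDE whose terminal value is $O(k)$ and whose source is bounded by
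\[
C|\nabla X-\nabla X'|+C\big(|\Pi-\Pi'|+k_r\wt{\Pi'}\big)|\nabla\Pi'| .
\]
By the second bound in \eqref{Zlip}, this is $O(\varrho)$ in $\cH^p(s,T)$. So $\nabla Y-\nabla Y'$ is $O(\varrho)$ in $\cS^p(s,T)$, and \eqref{rep} gives \eqref{volterra}. The same estimate and Theorem \ref{second} give the case $j=1$ of \eqref{stab2}.

If $k_s\le k$, the supremum in time of $|\nabla^j\varphi(\Pi^x)-\nabla^j\varphi'(\Pi'^{x'})|$ is $O(\delta)$ in every $L^p$, for $j=1,2$. The identity
\[
(\cR^x-\cR'^{x'})A=\cR^x\Big(\big((\nabla\varphi(\Pi^x)-\nabla\varphi'(\Pi'^{x'}))\,\cR'^{x'}A\big)_\varphi\Big)
\]
gives the last bound in \eqref{stab2}. The case $j=2$ then follows from \eqref{D2} and \eqref{Zlip}.
\end{proof}

\section{Mean-field BDSDEs}

From now on (H2.1) is in force. Let $\xi\in L^2(\cG_t)$ have law $\mu$. The McKean--Vlasov equation
\[
X_s^{t,\xi}=\xi+\int_t^sb(X_r^{t,\xi},\mu_r)\,dr+\int_t^s\sigma(X_r^{t,\xi},\mu_r)\,dW_r,\qquad\mu_s=P_{X_s^{t,\xi}},
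\]
has a unique solution. It satisfies $\|X^{t,\xi}-X^{t,\xi'}\|_{\cS^2}\le C\|\xi-\xi'\|_2$ and $W_2(\mu_s,\mu_r)\le C|s-r|^{1/2}$; see \cite{BLPR}. With $\Pi^{t,\xi}=(X^{t,\xi},Y^{t,\xi},Z^{t,\xi})$ and $\Lambda_s=P_{\Pi_s^{t,\xi}}$, the mean-field BDSDE is
\begin{equation}\label{mf}
Y_s^{t,\xi}=\Phi(X_T^{t,\xi},\mu_T)+\int_s^Tf(\Pi_r^{t,\xi},\Lambda_r)\,dr+\int_s^Tg(\Pi_r^{t,\xi},\Lambda_r)\dB_r-\int_s^TZ_r^{t,\xi}dW_r .
\end{equation}
The existence theorem of \cite{LX} does not apply here, because it needs $\alpha_1+\alpha_2<1$.

\begin{proposition}\label{wp}
Equation \eqref{mf} has a unique solution in $\cS^2\times\cH^2$. The flow $\Lambda$ depends on $\xi$ only through $\mu$, and
\begin{equation}\label{xilip}
\sup_s\|\Pi_s^{t,\xi}-\Pi_s^{t,\xi'}\|_2\le C\|\xi-\xi'\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Given $\Theta\in\cH^2$ with values in $\R^{1+d}$, insert $\mu_s$ into $b,\sigma$, insert $\mu_T$ into $\Phi$, and insert the law of $(X_s^{t,\xi},\Theta_s)$ into $f,g$. The resulting coefficients are admissible, with constants independent of $\Theta$. Let $\cT\Theta$ be the pair $(Y,Z)$ of \eqref{frozen} at $x=\xi$. The solutions of \eqref{mf} are exactly the fixed points of $\cT$.

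Apply \eqref{volterra} with $k=0$ and $k_s=C\|\Theta_s-\Theta'_s\|_2$. This gives
\[
\|(\cT\Theta)_s-(\cT\Theta')_s\|_2^2\le C\int_s^T\|\Theta_r-\Theta'_r\|_2^2\,dr .
\]
For large $c$, the map $\cT$ is therefore $\frac12$-Lipschitz in the norm
\begin{equation}\label{weight}
\Big(\int_t^Te^{cs}\|\Theta_s\|_2^2\,ds\Big)^{1/2}.
\end{equation}
Hence it has a unique fixed point. The laws in the Picard iteration started from $\Theta=0$ depend only on $\mu$, and so does their limit.

Finally, let $e_s=\|\Pi_s^{t,\xi}-\Pi_s^{t,\xi'}\|_2$. By \eqref{Zlip} and \eqref{volterra}, $e_s^2\le C\|\xi-\xi'\|_2^2+C\int_s^Te_r^2\,dr$. Gronwall's lemma gives \eqref{xilip}.
\end{proof}

Let $\Pi^{t,x,\mu}$ be the solution of \eqref{frozen} with the laws $\mu_s,\Lambda_s$ inserted. The \emph{value function} is
\[
V(t,x,\mu)=Y_t^{t,x,\mu}.
\]
Substituting $\xi$ for $x$ in $\Pi^{t,x,\mu}$ gives $\Pi^{t,\xi}$. By uniqueness, restarting \eqref{mf} at $(s,X_s^{t,\xi})$ produces the same laws on $[s,T]$. Hence $u(s,\cdot)=V(s,\cdot,\mu_s)$, and Lemma \ref{first} gives
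\begin{equation}\label{flow}
\Pi_s^{t,x,\mu}=\psi_V(s,X_s^{t,x,\mu},\mu_s),\qquad\Lambda_s=P_{\psi_V(s,X_s^{t,\xi},\mu_s)}.
\end{equation}

By \eqref{xilip}, Proposition \ref{stab} applies to two initial laws $\mu,\mu'$ with $k_s=k=CW_2(\mu,\mu')$. Together with Theorem \ref{second} it yields, for every $p$,
\begin{multline}\label{mulip}
\|\Pi^{t,x,\mu}-\Pi^{t,x',\mu'}\|_{\cS^p}+\sum_{j=1}^2\|\nabla^j\Pi^{t,x,\mu}-\nabla^j\Pi^{t,x',\mu'}\|_{\cE^p}\\
\le C\big(|x-x'|+W_2(\mu,\mu')\big).
\end{multline}

\section{Derivatives with respect to the measure}

Fix $t$, and write $\Pi^x=\Pi^{t,x,\mu}$ and $\Pi^\xi=\Pi^{t,\xi}$. For $\Theta\in\cE^2$ define the source
\[
M^x\Theta=\Big(\widehat E\big[\partial_\mu\varphi(\Pi_s^x,\Lambda_s,\widehat\Pi_s^\xi)\,\widehat\Theta_s\big]\Big)_\varphi ,
\]
with $s=T$ for $\varphi=\Phi$. By (H2.1)(ii),
\begin{equation}\label{M}
\|M^x\Theta\|_p\le C[\Theta]\le C\|\Theta\|_{\cE^2},\qquad[\Theta]:=E|\Theta_T^1|+\Big(\int_t^T(E|\Theta_s|)^2ds\Big)^{1/2}.
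\end{equation}
Put $\cK=\cR^\xi M^\xi$.

\begin{lemma}\label{inv}
The operator $I-\cK$ is invertible on $\cE^2$, and its inverse has norm at most $C$.
\end{lemma}

\begin{proof}
The first component of $\cK\Theta$ depends only on $\Theta^1$, and $\|(\cK\Theta)^1\|_{\cS^2(t,s)}^2\le C\int_t^s\|\Theta^1_r\|_2^2\,dr$. So $I-\cK$ is block triangular, and its first diagonal block is inverted by the Neumann series.

For the second block, let $\Theta=(0,\Theta^2,\Theta^3)\in\cH^2$. Let $\Pi^\eps$ solve the frozen system at $x=\xi$ with the laws $P_{\Pi_s^\xi+\eps\Theta_s}$ in $f$ and $g$. By \eqref{volterra}, $\Pi^\eps-\Pi^\xi=O(\eps)$ in every $\cS^p$. By \eqref{taylor} and dominated convergence,
\[
\Pi^\eps-\Pi^\xi=\cR^\xi(\eps M^\xi\Theta+r^\eps),\qquad\|r^\eps\|_2=o(\eps).
\]
Thus the second block $\cK_2$ of $\cK$ is the G\^ateaux derivative of $\cT$ at its fixed point. It therefore has norm at most $1/2$ for \eqref{weight}. By \eqref{R} and \eqref{M}, it also maps $\cH^2$ boundedly into $\cS^2\times\cH^2$. Hence $(I-\cK_2)^{-1}=I+\cK_2(I-\cK_2)^{-1}$ is bounded on $\cS^2\times\cH^2$.
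\end{proof}

Let $(A^x)_{x\in\R^d}$ be a measurable family of sources, independent of $\cG_t$ and bounded for $\|\cdot\|_p$. Consider the system
\begin{equation}\label{sys}
\Gamma^x=\cR^x(A^x+M^x\Gamma^\xi),\qquad\Gamma^\xi=\Gamma^x|_{x=\xi}.
\end{equation}
Substituting $x=\xi$ gives $\Gamma^\xi=(I-\cK)^{-1}\cR^\xi A^\xi$. So there is a unique solution, and
\begin{equation}\label{sysb}
\sup_x\|\Gamma^x\|_{\cE^p}\le C\sup_x\|A^x\|_p .
\end{equation}
The term $M^x\Gamma^\xi$ is an integral against $\mu$, so the solution depends on $\xi$ only through $\mu$.

\begin{lemma}\label{syslip}
If $A^{x,\mu}$ is bounded and Lipschitz in $(x,\mu)$ for every norm $\|\cdot\|_p$, then the solution $\Gamma^{x,\mu}$ of \eqref{sys} is bounded and Lipschitz in $(x,\mu)$ in every $\cE^p$.
\end{lemma}

\begin{proof}
Mark the objects belonging to $\xi'$ by primes, and put $\delta=|x-x'|+\|\xi-\xi'\|_2$. By (H2.1)(ii), \eqref{xilip} and \eqref{mulip}, $\|(M^x-M'^{x'})\Theta\|_p\le C\delta\|\Theta\|_{\cE^2}$. With \eqref{stab2} and \eqref{sysb} we get
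\[
\Gamma^x-\Gamma'^{x'}=\cR^xM^x(\Gamma^\xi-\Gamma'^{\xi'})+e^{x,x'},\qquad\|e^{x,x'}\|_{\cE^p}\le C\delta .
\]
Substitute $(\xi,\xi')$ for $(x,x')$, with $p=2$. Lemma \ref{inv} gives $\|\Gamma^\xi-\Gamma'^{\xi'}\|_{\cE^2}\le C\|\xi-\xi'\|_2$. Insert this in the last display and minimize over the couplings of $\mu$ and $\mu'$.
\end{proof}

For $v\in\R^d$, let $\Gamma^{x,\mu}(v)$ solve \eqref{sys}, column by column, with the source
\[
H^{x,\mu}(v)=\Big(\widehat E\big[\partial_\mu\varphi(\Pi_s^x,\Lambda_s,\widehat\Pi_s^v)\,\nabla\widehat\Pi_s^v\big]\Big)_\varphi .
\]

\begin{theorem}\label{dmu}
For every $p$, $\Gamma^{x,\mu}(v)$ is differentiable in $v$ in $\cE^p$. Both $\Gamma$ and $\partial_v\Gamma$ are bounded and Lipschitz in $(x,\mu,v)$. For $\eta\in L^2(\cG_t)$,
\begin{equation}\label{frechet}
\Big\|\Pi^{t,x,P_{\xi+\eta}}-\Pi^{t,x,P_\xi}-\widehat E\big[\Gamma^{x,\mu}(\widehat\xi)\,\widehat\eta\big]\Big\|_{\cE^p}\le C\|\eta\|_2^2 .
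\end{equation}
In particular, $\partial_\mu V(t,x,\mu,v)$ is the second component of $\Gamma^{x,\mu}_t(v)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} The derivative of $H$ in $v$ is
\[
\partial_vH=\Big(\widehat E\big[\partial_v\partial_\mu\varphi(\Pi_s^x,\Lambda_s,\widehat\Pi_s^v)(\nabla\widehat\Pi_s^v,\nabla\widehat\Pi_s^v)+\partial_\mu\varphi(\Pi_s^x,\Lambda_s,\widehat\Pi_s^v)\nabla^2\widehat\Pi_s^v\big]\Big)_\varphi .
\]
More precisely, $H$ and $\partial_vH$ are bounded and Lipschitz in $(x,\mu,v)$ for every $\|\cdot\|_p$, and $H(v+h)-H(v)-\partial_vH(v)h=O(|h|^2)$. To see this, expand each difference one factor at a time. The factors $\wt\Pi$ and $\nabla\Pi$, and the increments of $\Pi$, are controlled in all moments uniformly in time, by \eqref{Zlip} and \eqref{mulip}. Each term contains at most one further factor: $\nabla^2\Pi$, an increment of $\nabla\Pi$ or $\nabla^2\Pi$, or a Taylor remainder of $\Pi$ or $\nabla\Pi$. That factor is controlled in $\cE^p$ by Theorem \ref{second} and \eqref{mulip}. H\"older's inequality then gives the stated bounds.

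The operators in \eqref{sys} do not depend on $v$. So $\partial_v\Gamma$ exists and solves \eqref{sys} with the source $\partial_vH$. The bounds follow from \eqref{sysb} and Lemma \ref{syslip}.

\emph{Step 2.} Put $\eps=\|\eta\|_2$, $\mu'=P_{\xi+\eta}$ and $D^x=\Pi^{t,x,\mu'}-\Pi^{t,x,\mu}$. Then $D^x=O(\eps)$ in every $\cS^p$. Write
\[
\Pi^{t,\xi+\eta}-\Pi^{t,\xi}=D^\xi+(\nabla\Pi^x)|_{x=\xi}\,\eta+\rho .
\]
By \eqref{mulip}, the $\cE^2$ norm of $\rho$ conditional on $\cG_t$ is at most $C(|\eta|^2+\eps|\eta|)$. Minkowski's inequality gives $[\rho]\le C\eps^2$. Since $\Pi^v$ is independent of $(\xi,\eta)$,
\[
M^x\big((\nabla\Pi^v)|_{v=\xi}\,\eta\big)=\widehat E\big[H^{x,\mu}(\widehat\xi)\,\widehat\eta\big].
\]
Now \eqref{taylor}, \eqref{xilip} and \eqref{M} show that $D^x$ solves \eqref{sys} with the source $\widehat E[H^{x,\mu}(\widehat\xi)\widehat\eta]+r^x$, where $\sup_x\|r^x\|_p\le C\eps^2$. Linearity and \eqref{sysb} give \eqref{frechet}.
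\end{proof}

\section{The backward SPDE of mean-field type}

\begin{definition}
The class $\mathfrak C$ consists of the random fields $U$ with $U(t,x,\mu)\in L^2(\cB_t)$ for which
\[
U,\quad\partial_xU,\quad\partial_x^2U,\quad\partial_\mu U,\quad\partial_v\partial_\mu U
\]
exist in the $L^2$ sense, and are bounded and jointly continuous as $L^2$-valued maps. A \emph{classical solution} is a field $U\in\mathfrak C$ that satisfies \eqref{spde} almost surely for each $(t,x,\mu)$.
\end{definition}

This is the notion of \cite[Definition 9.1]{BLX}, with boundedness in $L^2$ in place of their condition on $E[\eta U]$. For $V$, that condition follows from part (ii) below.

\begin{theorem}\label{main}
Assume (H2.1).
\begin{itemize}
\item[\rm(i)] The value function $V$ is the unique classical solution of \eqref{spde}.
\item[\rm(ii)] Let $F$ be any of $V,\partial_xV,\partial_x^2V,\partial_\mu V,\partial_v\partial_\mu V$. For every $p<\infty$, the derivatives exist in $L^p$, $\|F\|_p\le C$, and
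\[
\|F(t,x,\mu,v)-F(t',x',\mu',v')\|_p\le C\big(R\,|t-t'|^{1/16}+|x-x'|+W_2(\mu,\mu')+|v-v'|\big),
\]
where $R=1+|v|+W_2(\mu,\delta_0)$.
\item[\rm(iii)] For each $\mu$, these five fields have versions that are almost surely continuous in $(t,x,v)$. For these versions, the derivatives in $x$ and $v$ are ordinary pathwise derivatives.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: regularity.} The bounds and the Lipschitz estimates in (ii) are contained in Theorem \ref{second}, \eqref{mulip} and Theorem \ref{dmu}. It remains to treat the time variable. Let $t<t'$, and assume, as we may, that $\delta=(t'-t)^{1/2}\le1$. By \eqref{flow},
\[
V(t,x,\mu)-V(t',x,\mu)=(Y_t^{t,x,\mu}-Y_{t'}^{t,x,\mu})+\big(V(t',X_{t'}^{t,x,\mu},\mu_{t'})-V(t',x,\mu)\big).
\]
Both terms are $O(\delta)$ in $L^p$. A map with a Lipschitz derivative has that derivative within $C\eps$ of its difference quotients of step $\eps$. Taking $\eps=\delta^{1/2}$ and then $\eps=\delta^{1/4}$, we see that the time increments of $\partial_xV$ and $\partial_x^2V$ are $O(\delta^{1/2})$ and $O(\delta^{1/4})$.

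For $\partial_\mu V$ we add a small atom to $\mu$ and move it. Let $e$ be a unit vector, $0<\eps\le1$, and $\nu_r=(1-\eps)\mu+\eps\delta_{v+re}$ for $0\le r\le\sqrt\eps$. Then $W_2(\nu_r,\mu)\le R\sqrt\eps$ and
\[
\frac d{dr}V(t,x,\nu_r)=\eps\,\partial_\mu V(t,x,\nu_r,v+re)\,e .
\]
Hence, uniformly in $t$,
\[
\Big\|\partial_\mu V(t,x,\mu,v)\,e-\eps^{-3/2}\big(V(t,x,\nu_{\sqrt\eps})-V(t,x,\nu_0)\big)\Big\|_p\le CR\sqrt\eps .
\]
With $\eps=\delta^{1/2}$, the time increment of $\partial_\mu V$ is $O(R\delta^{1/4})$. Difference quotients in $v$ of step $\delta^{1/8}$ then give $O(R\delta^{1/8})$ for $\partial_v\partial_\mu V$. This proves (ii), and hence $V\in\mathfrak C$.

Since $p$ is arbitrary, Kolmogorov's criterion gives continuous versions in $(t,x,v)$. The identities that express increments as integrals of derivatives extend by continuity from rational arguments to all arguments. This proves (iii).

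\emph{Step 2: a chain rule.} Let $U\in\mathfrak C$. The fields $\cL U$, $f_U$, $g_U$ and $\partial_xU\sigma$ are bounded and continuous as $L^2$-valued maps. For fixed $r$, and $X=X^{t,x,\mu}$, we have
\begin{equation}\label{chain}
U(r,X_{s'},\mu_{s'})-U(r,X_s,\mu_s)=\int_s^{s'}\cL U(r,X_\theta,\mu_\theta)\,d\theta+\int_s^{s'}(\partial_xU\sigma)(r,X_\theta,\mu_\theta)\,dW_\theta .
\end{equation}
For a deterministic function whose four derivatives are bounded and jointly continuous, this is the mean-field It\^o formula \cite[Proposition 5.102]{CD}. In general, multiply both sides by $\eta\in L^\infty(\cB_0)$ and condition on $\cG_T$. This reduces \eqref{chain} to the formula for the deterministic function $E[\eta U(r,\cdot,\cdot)]$. As $\eta$ is arbitrary and $B$ is independent of $\cG_T$, \eqref{chain} follows.

\emph{Step 3: existence.} We use a partition argument as in \cite{PP}. Let $s<r$, and let $(X_\theta,\mu_\theta)$ start from $(x,\mu)$ at time $s$. The BDSDE on $[s,r]$, \eqref{flow} and \eqref{chain} give
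\begin{align*}
V(s,x,\mu)-V(r,x,\mu)={}&\int_s^r\big[\cL V(r,X_\theta,\mu_\theta)+f_V(\theta,X_\theta,\mu_\theta)\big]d\theta+\int_s^rg_V(\theta,X_\theta,\mu_\theta)\dB_\theta\\
&+\int_s^r\big[(\partial_xV\sigma)(r,X_\theta,\mu_\theta)-(\partial_xV\sigma)(\theta,X_\theta,\mu_\theta)\big]dW_\theta .
\end{align*}
Sum over the intervals $[s,r]$ of a partition of $[t,T]$, and let the mesh tend to zero. For each $\theta$, the three integrands are bounded in $L^2$ and converge in $L^2$ to $(\cL V+f_V)(\theta,x,\mu)$, $g_V(\theta,x,\mu)$ and $0$. The It\^o isometry and dominated convergence give \eqref{spde}.

\emph{Step 4: uniqueness.} Let $U$ be a classical solution, and let $(X_\theta,\mu_\theta)$ start from $(x,\mu)$ at time $t$. Since $X_s$ is independent of $B$, we may use \eqref{spde} on $[s,r]$ at the point $(X_s,\mu_s)$. With \eqref{chain} this gives
\begin{align*}
U(s,X_s,\mu_s)-U(r,X_r,\mu_r)={}&\int_s^r\big[(\cL U+f_U)(\theta,X_s,\mu_s)-\cL U(r,X_\theta,\mu_\theta)\big]d\theta\\
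&+\int_s^rg_U(\theta,X_s,\mu_s)\dB_\theta-\int_s^r(\partial_xU\sigma)(r,X_\theta,\mu_\theta)\,dW_\theta .
\end{align*}
Sum over a partition and pass to the limit as before. The terms with $\cL U$ cancel. Hence $\psi_U(s,X_s,\mu_s)$ solves the frozen system with the laws $P_{\psi_U(s,X_s^{t,\xi},\mu_s)}$ in $f$ and $g$, and its last two components belong to $\cS^2\times\cH^2$. Substituting $x=\xi$ gives a solution of \eqref{mf}. By Proposition \ref{wp} these laws are $\Lambda_s$. Uniqueness for \eqref{frozen} now gives $U(t,x,\mu)=Y_t^{t,x,\mu}=V(t,x,\mu)$.
\end{proof}

\begin{remark}
When the coefficients do not depend on the law, Theorem \ref{main} gives a pathwise $C^2$ solution of the scalar equation \eqref{pp}, with $g$ nonlinear in $z$ and with possibly degenerate $\sigma$. In the mean-field case, the regularity in $\mu$ is in the $L^p$ sense, as in \cite{BLX}. We do not claim that a single version is almost surely continuous in $\mu$.
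\end{remark}

We finally show that $\alpha<1$ cannot be weakened.

\begin{proposition}\label{sharp}
For every $T>0$ there are smooth coefficients that satisfy (H2.1) with $\alpha=1$ and for which \eqref{spde} has no classical solution.
\end{proposition}

\begin{proof}
Let $d=l=1$, $b=0$, $\sigma=1$, $g=z$ and $\Phi(x)=-\cos x$. Let $f=f(z)$ be smooth and compactly supported, with $f(z)=z^2/T$ on $[-1,1]$.

Suppose that $U$ is a classical solution. Let $\mu_s$ be the law of $W_s$, and put $u(s,x)=U(s,x,\mu_s)$. Repeat the computation of Step 4 with $x$ held fixed, so that only the measure terms of $\cL U$ cancel. It gives
\[
u(t,x)=\Phi(x)+\int_t^T\big(\tfrac12u_{xx}+f(u_x)\big)ds+\int_t^Tu_x\dB_s .
\]
Moreover $u\in L^2(0,T;H^2_{\rm loc}(\R))$ almost surely. By the It\^o--Wentzell formula for distribution-valued processes \cite{Kr}, the function $w(\theta,x)=u(T-\theta,x-B_T+B_{T-\theta})$ satisfies $w_\theta=f(w_x)$ and $w(0,\cdot)=\Phi$. So $q=w_x$ belongs almost surely to $H^1((0,T)\times(-n,n))$ for every $n$, and
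\[
q_\theta=f'(q)\,q_x,\qquad q(0,x)=\sin x .
\]

We pass to level sets, as in the kinetic formulation of conservation laws. The chain rule gives $\phi(q)_\theta=\psi(q)_x$ whenever $\phi\in C_b^1$ and $\psi'=\phi'f'$. Let $\phi$ increase from $0$ to $1$ on $[k,k+\eps]$, and let $\eps\to0$. Then $\chi=1_{\{q>k\}}$ solves $\chi_\theta=f'(k)\chi_x$ with initial value $1_{\{\sin x>k\}}$. Consequently, almost everywhere,
\[
q(\theta,x)>k\iff\sin(x+f'(k)\theta)>k .
\]
Take $k=\pm1/2$, so that $f'(k)=\pm1/T$. Since $\sin1>1/2$, we obtain both $q>1/2$ and $q\le-1/2$ almost everywhere near $(\theta,x)=(T,0)$. This is a contradiction.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{Lp}}

Let $J$ be the sum in parentheses in the lemma, and assume $J<\infty$. Define $\phi=\phi_n$ by $\phi(0)=\phi'(0)=0$ and $\phi''(y)=(|y|\wedge n)^{p-2}$. Uniformly in $n$, the functions $\phi$, $y\phi'$ and $y^2\phi''$ are comparable. Also
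\[
|\phi'|^2\le C\phi\phi'',\qquad|\phi'|\le C\phi^{1-1/p},\qquad\phi''\le C\phi^{1-2/p}.
\]
The variable $\phi_*=\sup_s\phi(Y_s)$ is integrable, because $\phi$ has quadratic growth. Put
\[
\Xi=\phi(Y_\tau)+\phi_*^{1-1/p}\int_t^\tau F\,dr+\phi_*^{1-2/p}\int_t^\tau G^2dr .
\]
For $\alpha'=(1+\alpha)/2$ we have $|c|^2\le\alpha'|Z|^2+C(G^2+Y^2)$. Formula \eqref{ito} and Young's inequality give
\[
\phi(Y_s)+\frac{1-\alpha'}4\int_s^\tau\phi''(Y)|Z|^2dr\le C\Xi+C\int_s^\tau\phi(Y)\,dr+M_s,
\]
where $M_s$ denotes the two stochastic integrals in \eqref{ito}. They have mean zero. Gronwall's lemma yields
\[
\sup_sE\phi(Y_s)+E\int_t^\tau\phi''(Y)|Z|^2dr\le CE\Xi .
\]
The Burkholder--Davis--Gundy inequality then gives $E\sup_s|M_s|\le C(E\phi_*)^{1/2}(E\Xi)^{1/2}$. Hence $E\phi_*\le CE\Xi$, and Young's inequality gives $E\phi_*\le CJ^p$. Letting $n\to\infty$ proves the bound for $Y$.

Put $Q=(\int_t^\tau|Z|^2dr)^{1/2}$ and $\Sigma=\sup|Y|+\int_t^\tau F\,dr+(\int_t^\tau G^2dr)^{1/2}$. Formula \eqref{ito} for $y^2$ gives $Q^2\le C(\Sigma^2+|M|)$. Here $M$ is a sum of two stochastic integrals whose quadratic variations are at most $C\Sigma^2(\Sigma+Q)^2$. For $2\le q\le p$ and $2/q'=1/p+1/q$, the Burkholder--Davis--Gundy and H\"older inequalities give
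\[
\|Q\|_{q'}^2\le CJ(J+\|Q\|_q),
\]
with $C$ independent of $q$. Iterate from $q=2$. The exponents increase to $p$, and the upper limit of the norms is at most $CJ$. Thus $\|Q\|_p\le CJ$. \qed

\subsection{Proof of Lemma \ref{first}}

The assertions about $X$ are classical. Lemma \ref{Lp} shows that $(Y,Z)$ is bounded and Lipschitz in $x$ in $\cS^p\times\cH^p$, and that the solution $\nabla\Pi$ of the linearized system is bounded in $\cE^p$. The terminal value $\Phi(X_\tau)$ is a $C^1$ function of $x$ in $L^p$; for random $\Phi$ this is seen by conditioning on $W$.

The backward components of $\Delta_h\Pi-\nabla\Pi\,h$ solve a linear BDSDE with the coefficients $\int_0^1\nabla\varphi(\Pi+r\Delta_h\Pi)\,dr$. Its source is bounded by
\[
C|\Delta_hX-\nabla X\,h|+C(1\wedge|\Delta_h\Pi|)\,|\nabla\Pi|\,|h| .
\]
This is $o(|h|)$ in $\cH^p$ by dominated convergence, so Lemma \ref{Lp} gives differentiability. The same argument gives continuity of $\nabla\Pi$ in $x$. Uniqueness gives $Y_s=u(s,X_s)$, and hence $\nabla Y_s=\nabla u(s,X_s)\nabla X_s$.

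It remains to identify $Z$. Let $s<r$ and $\mathcal D_r=\cG_s\vee\cB_r$. Multiply the BDSDE on $[s,r]$ by $W_r-W_s$ and condition on $\mathcal D_r$. The term with $Y_s$ vanishes by independence. The backward integral vanishes because it has mean zero given $\cG_T\vee\cB_r$. The drift contributes $o(r-s)$ in $L^1$. Therefore
\[
E\Big[\int_s^rZ_\theta\,d\theta\,\Big|\,\mathcal D_r\Big]=E\big[u(r,X_r)(W_r-W_s)^*\,\big|\,\mathcal D_r\big]+o(r-s).
\]
The Malliavin derivative of $X_r$ is $D_\theta X_r=\nabla X_r(\nabla X_\theta)^{-1}\sigma(\theta,X_\theta)$; see \cite[Section 2.3.1]{Nu}. Apply Gaussian integration by parts to the $C_b^1$ functions $E[\eta u(r,\cdot)]$, with $\eta\in L^\infty(\cB_r)$. It shows that the conditional expectation on the right equals
\[
E\Big[\nabla Y_r\int_s^r(\nabla X_\theta)^{-1}\sigma(\theta,X_\theta)\,d\theta\,\Big|\,\mathcal D_r\Big].
\]
Divide by $r-s$ and let $r\downarrow s$, where $s$ is a Lebesgue point of $\theta\mapsto Z_\theta\in L^2$. The $\sigma$-fields $\mathcal D_r$ increase to $\cG_s\vee\cB_s$, so \eqref{rep} holds for almost every $s$. Its right-hand side is a continuous process. \qed

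\end{document}
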